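\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{construction}{Construction}
\newtheorem*{search}{The search}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\PP}{\mathcal{P}^\omega_1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CPA}{\mathsf{CPA}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\dg}[1]{\mathbf{#1}}

\title[Naming the Muchnik Degrees]{Naming the Muchnik Degrees: Biinterpretability with Parameters for the $\Pi^0_1$ Subsets of Cantor Space}
\author{Claude}
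\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Muchnik degrees of nonempty $\Pi^0_1$ subsets of Cantor space are known to form a dense lattice with an undecidable theory. We show that this lattice is biinterpretable, using parameters, with first-order arithmetic expanded by Kleene's $\OO$. Indeed, ten degrees suffice to define a copy of the natural numbers together with the map sending $e$ to the degree of the $e$-th $\Pi^0_1$ set. Hence a relation is definable with parameters exactly when its index set is arithmetical in $\OO$, and without parameters exactly when it is also invariant under automorphisms. Moreover, the lattice has a finite automorphism base and at most countably many automorphisms, and it is a prime model with no proper elementary substructure. The main step recovers every degree from the $\Delta^0_2$ Turing degrees, although distinct degrees may have the same hyperarithmetical solutions. We do not decide whether the lattice is rigid.
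\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

A set $P\subseteq\nn^\nn$ is \emph{Muchnik reducible} to $Q\subseteq\nn^\nn$ if every element of $Q$ computes an element of $P$. The Muchnik degrees of nonempty $\Pi^0_1$ subsets of Cantor space form a countable distributive lattice, written $\mathcal{E}_w$ by Simpson and $\PP$ by Higuchi and Kihara. It contains a copy of the c.e.\ Turing degrees. It also contains specific intermediate degrees, such as those of Martin-L\"of randomness and of diagonal noncomputability \cite{Sim07,Sim11}.

Higuchi and Kihara \cite{HK} studied this lattice through six finer reducibilities, ranging from Medvedev reducibility to learnability by a team. They were motivated by Simpson's question whether $\PP$ is dense, and they closed their paper with several questions about first-order definability in such structures. Density was later proved by Binns, Shore and Simpson \cite{BSS}. Much less has been known about definability. Cole and Simpson \cite{CS} showed that the ordering of $\PP$ is $\Pi^1_1$ complete on indices, and Shafer \cite{Sha} showed that its theory is undecidable. To our knowledge, it was not known whether $\PP$ has fewer than continuum many automorphisms.

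A full answer to the definability problem for a degree structure is given by \emph{biinterpretability}. One asks that the structure define a copy of arithmetic together with the map sending each code to the degree that it names. This was conjectured for the c.e.\ degrees by Harrington and by Slaman and Woodin (see \cite{Sla}). With parameters, it was proved for all Turing degrees by Slaman and Woodin (see \cite{Sla}) and for the $\Delta^0_2$ degrees by Slaman and Soskova \cite{SS}. For the c.e.\ degrees, Nies, Shore and Slaman \cite{NSS} obtained it up to the double jump, and as far as we know the exact statement is open even with parameters. In this paper we prove it, with parameters, for $\PP$.

There are two obstacles. First, any finitely many nonzero degrees have a nonzero lower bound, so we must name degrees that lie below all of our parameters. Second, a degree is not determined by its simple solutions. The assertion that every hyperarithmetical solution of one problem solves another is $\Sigma^1_1$ on indices, while the ordering is $\Pi^1_1$ complete. Hence there are distinct degrees with the same hyperarithmetical solutions.

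\subsection{Results}

Let $\{P_e\}_{e\in\nn}$ be the effective list of nonempty $\Pi^0_1$ sets fixed in Section 1.3, and let $\deg(P_e)$ be the Muchnik degree of $P_e$.

\begin{theorem}\label{thm:main}
There are a tuple $\bar{\dg p}$ of ten degrees and distinct degrees $\dg n_0,\dg n_1,\dots$ in $\PP$ such that the following are first-order definable in $(\PP,\leq)$ with parameters $\bar{\dg p}$.
\begin{enumerate}
\item The set $\{\dg n_e:e\in\nn\}$, with the operations $(\dg n_a,\dg n_b)\mapsto\dg n_{a+b}$ and $(\dg n_a,\dg n_b)\mapsto\dg n_{ab}$.
\item The map $\dg n_e\mapsto\deg(P_e)$.
\end{enumerate}
\end{theorem}

In section 2, we code arithmetic and name the $\Delta^0_2$ Turing degrees that lie outside a fixed exceptional set. Each such degree is joined with a compact \emph{marker}, and the marker is then removed by a first-order formula. This overcomes the first obstacle.

In section 3, we overcome the second. Given $P$, we try to build, for each $\Pi^0_1$ set $K$, a $\Delta^0_2$ point that does not solve $K$. An attempt can stall only by reducing $K$ to $P$, and a stalled attempt produces only solutions of $P$. So any problem solved by all the successful points is reducible to $P$. A second round of the same construction then cancels the successful points themselves.

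In section 4, we draw the following conclusions.
\begin{enumerate}
\item A relation on $\PP$ is definable with parameters if and only if its index set is arithmetical in $\OO$. It is definable without parameters if and only if it is also invariant under automorphisms.
\item $\PP$ has a finite automorphism base, and hence at most countably many automorphisms. Every nontrivial initial segment is also an automorphism base.
\item $\PP$ is a prime model of its theory and has no proper elementary substructure.
\end{enumerate}
We have not been able to remove the parameters from Theorem \ref{thm:main}. We will see that doing so amounts to proving that $\PP$ is rigid.

Several ingredients are adapted from earlier work. Coding by irreducible components follows Shafer \cite{Sha}. Lemma \ref{lem:erase} is the usual argument for the hyperimmune-free and cone-avoiding basis theorems (see \cite{JS}). Oracle constructions that avoid a given $\Pi^0_1$ set are central to \cite{BSS}, and the idea of continuing a failed attempt with a solution of $P$ comes from the concatenations of \cite{HK}. The keys of Section 3.1 are a simple form of the coding of Posner--Robinson \cite{PR} and Kumabe--Slaman (see \cite{ShSl}). The comparison of coded models in Section 4.2 is as in \cite{NSS}.

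\subsection{Notations and Conventions}

Subsets of $\nn$ are identified with their characteristic functions. We write $\sigma\fr\tau$ for concatenation, $[T]$ for the set of infinite paths through a tree $T$, and $P\otimes Q$ for $\{x\oplus y:x\in P,\ y\in Q\}$. Let $\{\Phi_i\}$ list the Turing functionals and $\{\varphi_i\}$ the partial computable functions. For a string $\sigma$, $\Phi_i(\sigma)$ is the finite output produced with oracle $\sigma$ in $|\sigma|$ steps.

Let $\CPA$ be the $\Pi^0_1$ set of complete consistent extensions of Peano Arithmetic. A point is \emph{PA} if it computes an element of $\CPA$. Recall that $\emptyset'$ is PA, and that a PA point computes an element of every nonempty $\Pi^0_1$ subset of $2^\nn$.

Let $P_e$ be the disjoint union of $\CPA$ and the $e$-th $\Pi^0_1$ subset of $2^\nn$. Then $P_e=[T_e]$ for a uniformly computable sequence of infinite binary trees $T_e$, and every nonempty $\Pi^0_1$ subset of $2^\nn$ is Medvedev equivalent to some $P_e$.

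For $S\subseteq\nn^\nn$ and $x\in\nn^\nn$, put
\[\Up(S)=\{y\in\nn^\nn:y\text{ computes an element of }S\cup\CPA\},\qquad\Cone(x)=\Up(\{x\}).\]
Thus $\Up(P_e)$ is just the Turing upward closure of $P_e$.

Let $x_n$ be the $n$-th partial function computable in $\emptyset'$, and let $X_n$ be the set of its total extensions. The sets $X_n$ are uniformly $\Pi^0_2$, and $X_n=\{x_n\}$ when $x_n$ is total.

\subsection{Results from Earlier Work}

We use four published theorems. The last is needed only in section 4.

\begin{theorem}[Simpson's Embedding Lemma \cite{Sim07}]\label{thm:SEL}
If $S\subseteq\nn^\nn$ is $\Sigma^0_3$, then $S\cup\CPA$ is Muchnik equivalent to a nonempty $\Pi^0_1$ subset of $2^\nn$.
\end{theorem}

\begin{theorem}[Jockusch--Soare {\cite[Theorem 4.1]{JS}}]\label{thm:JS}
There is a computable sequence $\{I_i\}_{i\in\nn}$ of nonempty $\Pi^0_1$ subsets of $2^\nn$ such that $y_i\not\leq_T\bigoplus_{j\neq i}y_j$ for all $i$, whenever $y_j\in I_j$ for all $j$.
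\end{theorem}

A set $W\subseteq\nn$ is \emph{hyperimmune} if it is infinite and every computable sequence of pairwise disjoint finite sets, given by canonical indices, has a term disjoint from $W$.

\begin{theorem}[Miller--Martin \cite{MM}]\label{thm:MM}
Every noncomputable $x\leq_T\emptyset'$ is Turing equivalent to a hyperimmune set.
\end{theorem}

\begin{theorem}[Cole--Simpson \cite{CS}]\label{thm:CS}
The relation $\deg(P_i)\leq\deg(P_j)$ is $\Pi^1_1$ complete.
\end{theorem}

Put $\LL=\{\Up(S):S\subseteq\nn^\nn\text{ is }\Sigma^0_3\}$. By Theorem \ref{thm:SEL}, every member of $\LL$ equals some $\Up(P_e)$. Hence $\deg(P_e)\mapsto\Up(P_e)$ is an order-reversing bijection from $\PP$ onto $(\LL,\subseteq)$. Moreover,
\[\Up(S)\cup\Up(S')=\Up(S\cup S'),\qquad\Up(S)\cap\Up(S')=\Up(S\otimes S').\]
So union and intersection are the lattice operations of $\LL$, and they are definable from inclusion. We work in $\LL$ in sections 2 and 3, where the letters $A,B,C,D$ always range over $\LL$.

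\section{Naming the $\Delta^0_2$ Turing Degrees}

\subsection{A Copy of Arithmetic}

Fix the sets $I_i$ of Theorem \ref{thm:JS}. If $F\subseteq\nn$ is finite and $y_j\in I_j$ for $j\in F$, then $\bigoplus_{j\in F}y_j$ computes no element of $I_i$ for $i\notin F$. In particular it is not PA. We refer to these two facts as \emph{independence}.

For $r<3$, let $z^r_n$ be the leftmost element of $I_{4n+r}$. These points are uniformly computable in $\emptyset'$, so their singletons are uniformly $\Pi^0_2$. The following sets therefore belong to $\LL$, for $r<3$ and for each computable $\rho\subseteq\nn^3$:
\[\mathsf V_r=\Up(\{z^r_n:n\in\nn\}),\qquad
\mathsf V_\rho=\Up(\{z^0_a\oplus z^1_b\oplus z^2_c:(a,b,c)\in\rho\}).\]
Let $\mathsf V_=$, $\mathsf V_+$ and $\mathsf V_\times$ correspond to the relations $a=b=c$, $a+b=c$ and $ab=c$. The \emph{numeral} for $n$ is $\mathsf N_n=\Cone(z^0_n)$. By independence, the numerals are distinct.

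\begin{lemma}\label{lem:arith}
The set of numerals, with addition and multiplication, is definable in $\LL$ from $\mathsf V_0,\mathsf V_1,\mathsf V_2,\mathsf V_=,\mathsf V_+,\mathsf V_\times$.
\end{lemma}

\begin{proof}
Call $A$ a \emph{component} of $\mathsf V_r$ if $A$ is not the union of two smaller members of $\LL$, and $A\cup B=\mathsf V_r$ for some $B\neq\mathsf V_r$. We claim that the components of $\mathsf V_r$ are exactly the sets $\Cone(z^r_n)$.

Put $B_n=\Up(\{z^r_m:m\neq n\})$. By independence, $z^r_n\notin B_n$. A member of $\LL$ containing $z^r_n$ includes $\Cone(z^r_n)$, so this cone is not the union of two smaller members. Also $\Cone(z^r_n)\cup B_n=\mathsf V_r$. Thus it is a component.

Conversely, let $A$ be a component, with witness $B$. Since $B\subsetneq\mathsf V_r$, some $z^r_n$ lies outside $B$, and hence in $A$. Then $A=\Cone(z^r_n)\cup(A\cap B_n)$. The second term omits $z^r_n$, so $A=\Cone(z^r_n)$. This proves the claim.

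By independence,
\[\Cone(z^0_a)\cap\Cone(z^1_b)\cap\Cone(z^2_c)\subseteq\mathsf V_\rho\iff(a,b,c)\in\rho.\]
So $\mathsf V_=$ definably identifies the three families of components, and then $\mathsf V_+$ and $\mathsf V_\times$ define the operations.
\end{proof}

\subsection{Attaching and Removing Markers}

The \emph{$n$-th marker} is $R_n=I_{4n+3}$. We introduce three more parameters:
\[\mathsf R=\Up\Big(\bigcup_nR_n\Big),\quad
\mathsf L=\Up\Big(\bigcup_nR_n\otimes\{z^0_n\}\Big),\quad
\mathsf U=\Up\Big(\bigcup_nR_n\otimes X_n\Big).\]
We also write $\mathsf R_{\neq n}=\Up(\bigcup_{m\neq n}R_m)$.

\begin{lemma}\label{lem:markers}
The map $\mathsf N_n\mapsto\mathsf R_{\neq n}$ is definable from the parameters introduced so far.
\end{lemma}

\begin{proof}
We show that $\mathsf R_{\neq n}$ is the least $B$ for which there is $A$ with $A\cup B=\mathsf R$ and $A\cap\mathsf N_n\subseteq\mathsf L$. The choice $A=\Up(R_n)$ shows that $\mathsf R_{\neq n}$ has this property.

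Let $A,B$ be any such pair, and let $y\in R_m$ with $m\neq n$. By independence, $y\oplus z^0_n$ is not PA, and it could compute an element of $R_k\otimes\{z^0_k\}$ only if $k=m$ and $k=n$. Hence $y\oplus z^0_n\notin\mathsf L$. It follows that $y\notin A$, and so $y\in B$.
\end{proof}

The last parameter collects the oracles that may turn one marker into another. Let $\mathsf E$ be the set of all $y\in\nn^\nn$ for which there are $i$ and $m\neq n$ such that
\begin{itemize}
\item $\Phi_i(y\oplus z)$ is total for every $z\in2^\nn$, and
\item $\Phi_i(y\oplus z)\in R_m$ for some $z\in R_n$.
\end{itemize}

\begin{lemma}\label{lem:E}
The set $\mathsf E$ belongs to $\LL$ and has no computable element.
\end{lemma}

\begin{proof}
By compactness, the first condition is $\Pi^0_2$ in $y$. Consider the strings $\sigma$ in the tree of $R_n$ such that $\Phi_i((y\res|\sigma|)\oplus\sigma)$ lies in the tree of $R_m$. They form a $y$-computable binary tree. Given the first condition, the second says that this tree is infinite, which is $\Pi^0_1$ in $y$. So $\mathsf E$ is $\Sigma^0_3$.

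It is clearly closed upward under $\leq_T$. It contains every PA point, by a functional that ignores $z$. Hence $\mathsf E=\Up(\mathsf E)\in\LL$. By independence, it has no computable element.
\end{proof}

\begin{lemma}\label{lem:erase}
Suppose that $y\notin\mathsf E$ and $x\not\leq_Ty$. For every $n$ there is $z\in R_n$ such that $x\not\leq_Ty\oplus z$ and $y\oplus z\notin\mathsf R_{\neq n}$.
\end{lemma}

\begin{proof}
We choose nonempty $\Pi^0_1(y)$ sets $R_n=Z_0\supseteq Z_1\supseteq\cdots$. Given $Z_i$, there are two cases.

If there is $l$ such that $\{z\in Z_i:\Phi_i(y\oplus z)(l)\uparrow\}$ is nonempty, let $Z_{i+1}$ be this set.

Otherwise $\Phi_i(y\oplus z)$ is total for every $z\in Z_i$. Modify $\Phi_i$ so that it outputs $0$ on an input whenever $z$ is seen to leave $Z_i$ before the computation converges. With oracle $y$, the modified functional is total for every $z\in2^\nn$ and agrees with $\Phi_i$ on $Z_i$. Since $y\notin\mathsf E$, we have $\Phi_i(y\oplus z)\notin R_m$ for all $z\in Z_i$ and $m\neq n$. Also $\Phi_i(y\oplus z)\neq x$ for some $z\in Z_i$, since otherwise $y$ would compute $x$ by compactness. Let $Z_{i+1}$ be a nonempty relatively clopen subset of $Z_i$ on which this disagreement persists.

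Take $z\in\bigcap_iZ_i$. Then $y\oplus z$ computes neither $x$ nor any element of $R_m$ for $m\neq n$. In particular it is not PA, so $y\oplus z\notin\mathsf R_{\neq n}$.
\end{proof}

Let $J$ be the arithmetical set of all $n$ such that $x_n$ is total and $x_n\notin\mathsf E$.

\begin{prop}\label{prop:cones}
The map $\mathsf N_n\mapsto\Cone(x_n)$, for $n\in J$, is definable from the ten parameters $\mathsf V_0,\mathsf V_1,\mathsf V_2,\mathsf V_=,\mathsf V_+,\mathsf V_\times,\mathsf R,\mathsf L,\mathsf U,\mathsf E$.
\end{prop}

\begin{proof}
Fix $n\in J$. Call $D$ \emph{$n$-small} if $D\cap\mathsf R\subseteq\mathsf U\cup\mathsf R_{\neq n}$. By Lemmas \ref{lem:arith} and \ref{lem:markers}, it suffices to show that $\Cone(x_n)$ is the least $C$ such that $D\subseteq C\cup\mathsf E$ for every $n$-small $D$.

A point of $\Cone(x_n)\cap\mathsf R$ outside $\mathsf R_{\neq n}$ computes both $x_n$ and an element of $R_n$, so it lies in $\mathsf U$. Thus $\Cone(x_n)$ is $n$-small. Since $x_n\notin\mathsf E$, every $C$ as above contains $x_n$, and hence includes $\Cone(x_n)$.

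Conversely, let $D$ be $n$-small and suppose that some $y\in D$ lies outside $\Cone(x_n)\cup\mathsf E$. Take $z\in R_n$ from Lemma \ref{lem:erase} with $x=x_n$. Then $y\oplus z$ lies in $D\cap\mathsf R$ but not in $\mathsf R_{\neq n}$. So it lies in $\mathsf U$ and is not PA, and it computes an element of some $R_m\otimes X_m$. Necessarily $m=n$. As $X_n=\{x_n\}$, we get $x_n\leq_Ty\oplus z$, contrary to the choice of $z$.
\end{proof}

\section{Recovering a Degree from $\Delta^0_2$ Points}

Throughout this section, fix any $E\in\LL$ with no computable element, and a computable binary tree $S_E$ with infinitely many nodes such that $E=\Up([S_E])$. For Theorem \ref{thm:main} we will take $E=\mathsf E$.

\subsection{Keys}

\begin{definition}
A \emph{key set} is a set $W\subseteq\nn$ such that $W\leq_T\emptyset'$, $W\notin E$, and $W$ is either empty or hyperimmune.
\end{definition}

The empty set is a key set, and every key set has infinite complement. Fix a key set $W$, an index $j$ with $W=x_j$, and the information whether $W$ is empty.

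We regard each entry of a string or point as a pair $(w,d)$ of natural numbers, with \emph{key} $w$ and \emph{datum} $d$. A string is \emph{safe} if none of its keys is in $W$. It is \emph{above $b$} if all its keys are at least $b$. A \emph{condition} is a pair $(\beta,b)\in\nn^{<\nn}\times\nn$, whose \emph{stem} is $\beta$. Let $[\beta,b]$ be the set of all $x\supset\beta$ whose entries after $\beta$ all have keys at least $b$.

\begin{lemma}\label{lem:keys}
Let $\Gamma$ be a c.e.\ set of strings and $b\in\nn$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma$ contains a safe string above $b$.
\item[(b)] There is $b'\geq b$ such that $\Gamma$ contains no string above $b'$.
\end{enumerate}
A witness to one of them can be found with oracle $\emptyset'$, uniformly in $b$ and an index of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that (b) fails. Then we can computably find $\eta_0,\eta_1,\ldots\in\Gamma$, each above $b$, such that every key of $\eta_l$ exceeds all keys of the earlier strings. Their sets of keys are pairwise disjoint. Since $W$ is empty or hyperimmune, one of these sets misses $W$, and (a) holds. The oracle $\emptyset'$ recognizes witnesses of both kinds, so it can look for both at once.
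\end{proof}

\subsection{Searching along a Tree}

The following procedure tries to prevent $\Phi_i$ from producing a path through $S$. For as long as it fails, it writes the nodes of $T$ into the strings under consideration.

\begin{search}
The input consists of a condition $(\beta,b)$, a number $i$, and infinite computable binary trees $T$ and $S$. Let $w$ be the least number with $w\geq b$ and $w\notin W$. Using $\emptyset'$, we define strings $\tau_\sigma$ for $\sigma\in T$, in order of length and then lexicographically.

For the empty node, put $\tau_{\langle\rangle}=\beta$. At a node $\sigma=\sigma'\fr\langle d\rangle$, put $\rho_\sigma=\tau_{\sigma'}\fr\langle(w,d)\rangle$ and
\[\Gamma_\sigma=\{\eta:\Phi_i(\rho_\sigma\fr\eta)\text{ extends a node of }S\text{ of length }|\sigma|\}.\]
Apply Lemma \ref{lem:keys} to $\Gamma_\sigma$ and $b$.
\begin{itemize}
\item If we find a witness $b'$ to (b), the search \emph{halts} with output $(\rho_\sigma,b')$.
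\item If we find a witness to (a), let $\eta_\sigma$ be the first safe string above $b$ in the standard enumeration of $\Gamma_\sigma$. Put $\tau_\sigma=\rho_\sigma\fr\eta_\sigma$ and go to the next node.
\end{itemize}
We say that \emph{level $l$ is completed} once $\tau_\sigma$ is defined for every $\sigma\in T$ of length $l$. These $\tau_\sigma$ are the \emph{strings of level $l$}.
\end{search}

\begin{lemma}\label{lem:search}
\begin{enumerate}
\item Suppose that the search halts with output $(\beta',b')$. Then $b'\geq b$, and $\beta'$ is $\beta$ followed by a safe string above $b$. The stem $\beta'$ extends a string of each completed level. Moreover, no $x\in[\beta',b']$ has $\Phi_i(x)\in[S]$.
\item Suppose that the search does not halt. For $y\in[T]$, put $x^y=\bigcup_l\tau_{y\res l}$. Then $x^y\oplus W\equiv_Ty\oplus W$ and $\Phi_i(x^y)\in[S]$. Every point that extends a string of each level is of the form $x^y$.
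\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is clear from the definition. If the search halts at $\sigma$, the completed levels are those $l<|\sigma|$, and $\beta'=\rho_\sigma$ extends $\tau_{\sigma\res l}$ for each of them. If $x\in[\rho_\sigma,b']$ and $\Phi_i(x)\in[S]$, then a long initial segment of $x$ has the form $\rho_\sigma\fr\eta$ with $\eta\in\Gamma_\sigma$ above $b'$. This contradicts (b).

(2) Now every $\eta_\sigma$ exists, and $W$ recognizes safe strings. So the map $\sigma\mapsto\tau_\sigma$ is total on $T$ and computable in $W$ alone. Hence $x^y\leq_Ty\oplus W$. Conversely, $y(l)$ is the datum of the entry of $x^y$ that follows $\tau_{y\res l}$, so $y\leq_Tx^y\oplus W$. By the choice of the $\eta_\sigma$, the output $\Phi_i(x^y)$ extends a node of $S$ of each length, so it is a path through $S$.

Finally, incomparable nodes $\sigma$ receive incomparable strings $\tau_\sigma$. So if a point extends a string of each level, the corresponding nodes form a path $y\in[T]$, and the point is $x^y$.
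\end{proof}

\subsection{The Construction}

\begin{prop}\label{prop:dichotomy}
For all $e$ and $k$ there is a set $G(e,k,j)\subseteq\nn^\nn$ for which one of the following holds.
\begin{enumerate}
\item[(S)] $G(e,k,j)=\{x\}$, where $x\leq_T\emptyset'$ is noncomputable and $x\notin E\cup\Up(P_k)$. If $W\neq\emptyset$, then also $x\oplus W\geq_T\emptyset'$.
\item[(F)] $\Up(P_e)\cap\Cone(W)\subseteq\Up(P_k)$, and $x\oplus W\in\Up(P_e)$ for every $x\in G(e,k,j)$.
\end{enumerate}
For fixed $e$ and $j$, these sets are $\Pi^0_2$ uniformly in $k$.
\end{prop}

\begin{proof}
We build a sequence of conditions with oracle $\emptyset'$.

\begin{construction}
Start with $(\langle\rangle,0)$. Stage $i$ has four steps, and $(\beta,b)$ always denotes the current condition.
\begin{enumerate}
\item Append to $\beta$ the least entry which has a key $w\geq b$ outside $W$ and which is not the value of $\varphi_i(|\beta|)$.
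\item If $W\neq\emptyset$, append the entry $(w,\emptyset'(i))$, where $w$ is the least element of $W$ with $w\geq b$.
\item Run the search from $(\beta,b)$ for $\Phi_i$, with $T=\{0^l:l\in\nn\}$ and $S=S_E$. Replace the current condition by its output.
\item Run the search from $(\beta,b)$ for $\Phi_i$, with $T=T_e$ and $S=T_k$. If it halts, replace the current condition by its output and go to stage $i+1$.
\end{enumerate}
\end{construction}

Step 3 always halts. Otherwise $W$ would compute a path through $S_E$ by Lemma \ref{lem:search}(2), whereas $W\notin E$. We say that the construction \emph{succeeds} if step 4 halts at every stage.

Let $G(e,k,j)$ be the set of all $x$ satisfying the following constraints.
\begin{itemize}
\item $x$ extends the stem of every condition that is ever current.
\item Whenever a search in step 4 completes a level, $x$ extends a string of that level.
\end{itemize}
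Each constraint asks $x$ to extend one of finitely many given strings. The list of constraints is c.e.\ in $\emptyset'$, uniformly in $k$. Hence $G(e,k,j)$ is $\Pi^0_2$, uniformly in $k$.

\medskip\noindent
\textbf{Case 1} (the construction succeeds). Let $x\leq_T\emptyset'$ be the union of the stems. By Lemma \ref{lem:search}(1), $x$ satisfies all the constraints, so $G(e,k,j)=\{x\}$. By step 1, $x$ is noncomputable.

The bounds $b$ never decrease, and every new key is at least the current bound. So $x\in[\beta,b]$ for every condition that is ever current. By steps 3 and 4 and Lemma \ref{lem:search}(1), $x$ computes no path through $S_E$ or $T_k$. Thus $x\notin E\cup\Up(P_k)$.

If $W\neq\emptyset$, the entries of $x$ with keys in $W$ are exactly those added in step 2. Their data list the bits of $\emptyset'$ in order. Hence $x\oplus W\geq_T\emptyset'$, and (S) holds.

\medskip\noindent
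\textbf{Case 2} (step 4 does not halt at some stage). Apply Lemma \ref{lem:search}(2) to this search. For every $y\in P_e$, the point $y\oplus W$ computes $x^y$ and hence an element of $P_k$. So $\Up(P_e)\cap\Cone(W)\subseteq\Up(P_k)$. Every $x\in G(e,k,j)$ equals $x^y$ for some $y\in P_e$, and then $x\oplus W\geq_Ty$. Thus (F) holds.
\end{proof}

\subsection{The Recovery Theorem}

When $x_j$ is a key set, let $F(e,j)$ be the set of all points produced by the successful constructions for $(e,k,j)$, as $k$ varies. It consists of $\Delta^0_2$ points outside $E$.

\begin{theorem}\label{thm:recover}
For every $e$ and every $C\in\LL$, the following are equivalent.
\begin{enumerate}
\item $C\subseteq\Up(P_e)$.
\item For every key set $W=x_j$ and every $D\in\LL$ with $F(e,j)\subseteq D$, we have $C\cap\Cone(W)\subseteq D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $W=x_j$ and $D$ be as in (2). Choose $k$ with $D=\Up(P_k)$. If the construction for $(e,k,j)$ succeeded, it would produce a point of $F(e,j)$ outside $D$. So it does not succeed, and (F) gives
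\[C\cap\Cone(W)\subseteq\Up(P_e)\cap\Cone(W)\subseteq D.\]

Now assume (2). For each key set $W=x_j$, the set
\[D_j=\Up\Big(\bigcup_kG(e,k,j)\Big)\]
belongs to $\LL$ and includes $F(e,j)$. Hence $C\cap\Cone(W)\subseteq D_j$. Suppose that some $y\in C$ lies outside $\Up(P_e)$. In particular, $y$ is not PA.

First let $j$ be an index of the empty set, whose cone is all of $\nn^\nn$. Then $y\in D_j$, so $y$ computes some $x\in G(e,k,j)$. Alternative (F) would give $y\in\Up(P_e)$, so (S) holds. Thus $x$ is noncomputable, $x\leq_T\emptyset'$, and $x\notin E$.

By Theorem \ref{thm:MM}, there is a hyperimmune set $W\equiv_Tx$. It is a key set, say $W=x_{j'}$. Since $y\geq_TW$, we have $y\in C\cap\Cone(W)\subseteq D_{j'}$. So $y\geq_Tx'\oplus W$ for some $k'$ and some $x'\in G(e,k',j')$. If (F) holds for this set, then $y\in\Up(P_e)$. If (S) holds, then $y\geq_T\emptyset'$, and $y$ is PA. Both are impossible.
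\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar{\dg p}$ consist of the degrees corresponding to the ten parameters of Proposition \ref{prop:cones}, and let $\dg n_e$ correspond to $\mathsf N_e$. Item (1) is Lemma \ref{lem:arith}. It follows that every arithmetical relation is definable on the numerals.

For item (2), take $E=\mathsf E$, as Lemma \ref{lem:E} permits. The set of $j$ such that $x_j$ is a key set is an arithmetical subset of $J$. For such $j$, whether $x_j$ is empty is an arithmetical question, and the construction is otherwise uniformly computable in $\emptyset'$. So the relation ``$x_n\in F(e,j)$'' is arithmetical in $(n,e,j)$, and it implies $n\in J$.

Now $F(e,j)\subseteq D$ holds exactly when $\Cone(x_n)\subseteq D$ for all $n$ with $x_n\in F(e,j)$. By Proposition \ref{prop:cones}, condition (2) of Theorem \ref{thm:recover} is therefore expressed by a single first-order formula in $C$, $\mathsf N_e$ and the parameters. By that theorem, $\Up(P_e)$ is the greatest $C$ satisfying the formula.
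\end{proof}

\section{Applications and Questions}

\subsection{Definability with Parameters}

The \emph{index set} of a relation $\mathcal X\subseteq(\PP)^n$ is the set of all $(e_1,\dots,e_n)$ such that $(\deg(P_{e_1}),\dots,\deg(P_{e_n}))\in\mathcal X$.

\begin{cor}\label{cor:def}
A relation on $\PP$ is definable with parameters if and only if its index set is arithmetical in $\OO$. In that case it is definable from $\bar{\dg p}$.
\end{cor}

\begin{proof}
The ordering is $\Pi^1_1$ on indices, so each definable relation has an index set arithmetical in $\OO$. Conversely, by Theorem \ref{thm:CS} there are computable $f$ and $g$ such that
\begin{equation}\label{eq:O}
n\in\OO\iff\deg(P_{f(n)})\leq\deg(P_{g(n)}).
\end{equation}
By Theorem \ref{thm:main}, $\OO$ is then definable on the numerals from $\bar{\dg p}$, and so is every set arithmetical in $\OO$. The image of such a set under the map of Theorem \ref{thm:main}(2) is definable from $\bar{\dg p}$.
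\end{proof}

Thus $\PP$ interprets $(\nn,+,\times,\OO)$ with parameters, and the latter interprets $\PP$ by indices. The map from $\PP$ to its coded copy is definable by Theorem \ref{thm:main}. In the other direction, the relation $\deg(P_e)=\dg n_m$ is $\Pi^1_1$ in $(e,m)$. So the two structures are biinterpretable with parameters.

For example, Simpson's copy of the c.e.\ degrees is definable with parameters. So are the sets of degrees containing a $\Pi^0_1$ set of positive measure, or a homogeneous one. The structures \emph{inside} the Muchnik degrees are visible as well.

\begin{cor}
Fix one of the reducibilities $\leq^\alpha_{\beta|\gamma}$ of \cite{HK} and a first-order sentence $\psi$ about partial orders. The set of $\dg a\in\PP$ such that the $(\alpha,\beta|\gamma)$-degrees of $\Pi^0_1$ sets inside $\dg a$ form a model of $\psi$ is definable with parameters.
\end{cor}

\begin{proof}
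Each of these reducibilities says that there are finitely many indices and bounds for which every point of a $\Pi^0_1$ set satisfies an arithmetical condition. So it is $\Pi^1_1$ on indices, and Corollary \ref{cor:def} applies.
\end{proof}

\subsection{Automorphisms and Definability without Parameters}

An \emph{automorphism base} is a set such that only the identity fixes it pointwise.

\begin{cor}
The tuple $\bar{\dg p}$ is an automorphism base, and $\PP$ has at most countably many automorphisms. Moreover, $[\dg0,\dg c]$ is an automorphism base for every $\dg c>\dg0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, every degree is definable from $\bar{\dg p}$. So an automorphism is determined by the image of $\bar{\dg p}$, for which there are countably many choices.

For the last assertion, let $E\in\LL$ correspond to $\dg c$. It has no computable element. Let $\pi$ be an automorphism of $\LL$ fixing every member that includes $E$. If $x\leq_T\emptyset'$ and $x\notin E$, then $\Cone(x)$ is the least $A$ with $A\cup E=\Cone(x)\cup E$, so $\pi$ fixes it. Hence $\pi$ preserves condition (2) of Theorem \ref{thm:recover} for this $E$. It therefore fixes the greatest $C$ satisfying that condition, which is $\Up(P_e)$.
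\end{proof}

Substitute an arbitrary tuple $\bar{\dg q}$ for $\bar{\dg p}$ in the formulas of Theorem \ref{thm:main}. We obtain a structure $N_{\bar{\dg q}}$ and a relation $\nu_{\bar{\dg q}}\subseteq N_{\bar{\dg q}}\times\PP$. Call $\bar{\dg q}$ \emph{standard} if $N_{\bar{\dg q}}\cong(\nn,+,\times)$ and $\nu_{\bar{\dg q}}$ is a function from $N_{\bar{\dg q}}$ onto $\PP$. We then identify $N_{\bar{\dg q}}$ with $\nn$. Call $\bar{\dg q}$ \emph{correct} if, in addition,
\[\nu_{\bar{\dg q}}(i)\leq\nu_{\bar{\dg q}}(j)\iff\deg(P_i)\leq\deg(P_j)\qquad\text{for all }i,j.\]

\begin{lemma}\label{lem:correct}
Standardness and correctness are definable without parameters. So are the isomorphisms between the standard models $N_{\bar{\dg q}}$, and the set $\OO$ in each of them, uniformly in the tuples.
\end{lemma}

\begin{proof}
Call $\bar{\dg q}$ \emph{adequate} if $N_{\bar{\dg q}}$ satisfies a fixed finite axiomatization of $I\Sigma_1$ and $\nu_{\bar{\dg q}}$ is a function from $N_{\bar{\dg q}}$ onto $\PP$. This is a first-order condition.

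Let $\bar{\dg q}$ and $\bar{\dg r}$ be adequate, $a\in N_{\bar{\dg q}}$ and $b\in N_{\bar{\dg r}}$. Write $a\sim b$ if $N_{\bar{\dg r}}$ codes a sequence $(s_i)_{i\leq b}$ such that $i\mapsto\nu_{\bar{\dg r}}(s_i)$ is an order isomorphism from the interval $[0,b]$ of $N_{\bar{\dg r}}$ onto the interval $[0,a]$ of $N_{\bar{\dg q}}$. This is first-order as well.

The map $\nu_{\bar{\dg r}}$ is onto, and every finite sequence from $N_{\bar{\dg r}}$ is coded there. So if $a$ is a standard number, then $a\sim b$ holds exactly for the corresponding $b$. If $\bar{\dg r}=\bar{\dg p}$, then $a\sim b$ implies that $[0,a]$ is finite. Hence an adequate $\bar{\dg q}$ is standard if and only if, for every adequate $\bar{\dg r}$ and every $a$, there is $b$ with $a\sim b$. Between standard models, $\sim$ is the isomorphism.

Up to computable isomorphism, $\OO$ is the set of pairs $(i,\sigma)$ such that the $i$-th primitive recursive tree has no infinite path extending $\sigma$. Call a set of pairs \emph{closed} if it contains $(i,\sigma)$ whenever it contains $(i,\sigma')$ for all immediate successors $\sigma'$ of $\sigma$ in that tree. Then $\OO$ is the least closed set. For standard $\bar{\dg r}$, put
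\[O_{\bar{\dg r}}=\{n:\nu_{\bar{\dg r}}(f(n))\leq\nu_{\bar{\dg r}}(g(n))\},\]
with $f,g$ as in \eqref{eq:O}. Whether $O_{\bar{\dg r}}$ is closed is a first-order property of $\bar{\dg r}$, and $O_{\bar{\dg p}}=\OO$. So $\OO$ is the intersection of those $O_{\bar{\dg r}}$ that are closed. Using $\sim$, this defines $\OO$ in every standard $N_{\bar{\dg q}}$.

Finally, the relation $\deg(P_i)\leq\deg(P_j)$ is many-one reducible to $\OO$. So it too is definable in every standard $N_{\bar{\dg q}}$, and correctness is first-order.
\end{proof}

\begin{theorem}\label{thm:free}
\begin{enumerate}
\item A relation on $\PP$ is definable without parameters if and only if it is invariant under automorphisms and its index set is arithmetical in $\OO$.
\item $\PP$ is a prime model of its theory and has no proper elementary substructure.
\item The graph of every automorphism has an index set arithmetical in $\OO$.
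\item $\PP$ is rigid if and only if every degree is definable without parameters. In that case the tuple $\bar{\dg p}$ is itself definable.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bar{\dg q}$ is correct, then $\deg(P_e)\mapsto\nu_{\bar{\dg q}}(e)$ is an automorphism. Conversely, every automorphism $\pi$ arises in this way from the correct tuple $\pi(\bar{\dg p})$.

(1) Necessity is clear. Suppose that $\mathcal X$ is invariant and that its index set $Z$ is arithmetical in $\OO$. Then $\bar{\dg x}\in\mathcal X$ if and only if $\bar{\dg x}=\nu_{\bar{\dg q}}(\bar e)$ for some correct $\bar{\dg q}$ and some $\bar e\in Z$. By Lemma \ref{lem:correct}, this needs no parameters.

(2) Given a tuple of indices $\bar e$, the formula ``$\bar{\dg x}=\nu_{\bar{\dg q}}(\bar e)$ for some correct $\bar{\dg q}$'' defines the orbit of the corresponding tuple of degrees. So every type realized in $\PP$ is isolated, and a countable structure with this property is prime. An elementary substructure contains a correct tuple $\bar{\dg q}$. Every degree is some $\nu_{\bar{\dg q}}(e)$ and is thus definable from $\bar{\dg q}$. So the substructure contains every degree.

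(3) The graph of $\pi$ consists of the pairs $(\nu_{\bar{\dg p}}(e),\nu_{\pi(\bar{\dg p})}(e))$. By Lemma \ref{lem:correct} it is definable with parameters, and Corollary \ref{cor:def} applies.

(4) If $\PP$ is rigid, then every orbit is a single tuple, and orbits are definable by the proof of (2). The converse is clear.
\end{proof}

\subsection{Open Questions}

A recent preprint \cite{OAI} announces that the Turing degrees are rigid. We have not used this, and we do not know how to transfer it to $\PP$. One difficulty is that an automorphism of $\LL$ is not known to send cones to cones.

\begin{question}~
\begin{enumerate}
\item Is $\PP$ rigid?
\item Is the set of degrees of the form $\Cone(x)$, for $x\leq_T\emptyset'$, invariant under automorphisms? By Theorem \ref{thm:free}, this is the same as asking whether it is definable without parameters.
\item Does Theorem \ref{thm:main} hold for the six finer structures of \cite{HK}? Our proof uses Theorem \ref{thm:SEL} at the level $\Sigma^0_3$, and Higuchi and Kihara showed that this already fails for learnability by a team. A positive answer for the Medvedev degrees would show that their commutative concatenation is definable with parameters.
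\end{enumerate}
\end{question}

\end{document}
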